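\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}

\title[Energy densities along the $\C^*$-flow]{Prescribing the energy density along the $\C^*$-flow of stable Higgs bundles}
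\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai and Li conjectured that the energy density of a stable Higgs bundle increases pointwise along the $\C^*$-flow. Hu proved this in rank two and gave counterexamples at special points in higher rank. We determine the full extent of the failure. On any compact Riemann surface of genus at least two, a path of conformal metrics is a uniform limit of rescaled energy densities along $\C^*$-orbits of stable Higgs bundles if and only if the metrics are nonpositively curved and their area is nondecreasing. Hence the energy density can decrease everywhere outside an arbitrarily small disc, and the total energy is essentially the only functional of the density that is monotone in all ranks. In each fixed rank $n\ge3$ we give examples of large genus $g$ in which the density drops by a factor exponential in $g$ on almost all of the surface.
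\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $X$ be a compact Riemann surface of genus $g\ge2$, and let $\omega$ be its hyperbolic area form, scaled to have total mass one. By non-abelian Hodge theory \cite{Hitchin1987,Donaldson1987,Corlette1988,Simpson1992}, a polystable Higgs bundle $(E,\Phi)$ of degree zero carries a harmonic metric $h$, and thus an equivariant harmonic map to a symmetric space. Up to a normalizing constant, the \textbf{energy density} $e=e_{(E,\Phi)}$ and the \textbf{total energy} $\cE$ of this map are given by
\[
 e\,\omega=\frac{i}{2\pi}\tr\bigl(\Phi\wedge\Phi^{\star_h}\bigr),
 \qquad \cE=\int_X e\,\omega .
\]
For $t>0$ we write $e_t$ and $\cE_t$ for the corresponding quantities of $(E,t\Phi)$.

Two constraints on the family $(e_t)$ are classical. Hitchin showed that $\cE_t$ is nondecreasing \cite{Hitchin1987,Hitchin1992}. The Bochner formula shows that each $e_t\omega$ is a possibly degenerate conformal metric of nonpositive curvature. That is, $e_t$ belongs to the \textbf{cone of nonpositively curved densities}
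\[
 \cN:=\bigl\{f\in C^0(X): f\ge0,\ \log(f\lambda)\text{ is subharmonic in every chart}\bigr\},
\]
where $\omega=\lambda\frac{i}{2\pi}dz\wedge d\bar z$ locally, and $f\equiv0$ is allowed.

The \textbf{pointwise monotonicity conjecture} of Dai and Li \cite{DaiLiCyclic,LiHarmonic} predicted a much stronger constraint, namely that $e_t(x)$ is nondecreasing in $t$ at every $x\in X$. It holds for cyclic Higgs bundles \cite{DaiLiCyclic} and for their Coxeter cyclic analogues for all simple groups \cite{SagmanTosic}. A weaker conjecture of Li \cite[Conjecture~10.3]{LiSurvey} is that
\begin{equation}\label{eq:Li}
 e_{(E,\Phi)}\ge e_{(E_o,\Phi_o)}\quad\text{on }X,
 \qquad\text{where }[E_o,\Phi_o]=\lim_{t\to0}[E,t\Phi].
\end{equation}
This is true on the Hitchin section \cite{LiHarmonic}. Recently Hu \cite{Hu} proved both conjectures in rank two and disproved both in each rank $n\ge3$. His counterexamples detect the failure at a zero of the limiting Higgs field, where $e_t$ tends to zero. This leaves open whether some form of monotonicity survives between the pointwise statement and the integrated one.

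Our main theorem shows that, when the rank is unrestricted, the two classical constraints are the only ones on the shape of the path $(e_t)$. For $T>1$ and $t>0$, let $\tau_T(t)$ be the point of $[0,1]$ nearest to $\log t/\log T$.

\begin{theorem}\label{thm:main}
Let $X$ be any compact Riemann surface of genus $g\ge2$, and let $(f_\tau)_{0\le\tau\le1}$ be a continuous path in $C^0(X)$. The following are equivalent.
\begin{enumerate}
\item Every $f_\tau$ lies in $\cN$, and $\tau\mapsto\int_Xf_\tau\,\omega$ is nondecreasing.
\item For every $\varepsilon>0$ there are an integer $n$, a stable $\SL(n,\C)$ Higgs bundle $(E,\Phi)$ on $X$, and constants $c>0$ and $T>1$ such that
\begin{equation}\label{eq:main}
 \bigl\|c\,e_t-f_{\tau_T(t)}\bigr\|_{C^0(X)}<\varepsilon
 \qquad\text{for all }t>0.
\end{equation}
\end{enumerate}
In \textup{(ii)} the Higgs field can be taken nilpotent.
\end{theorem}

For nilpotent $\Phi$ the harmonic maps are weakly conformal. The theorem therefore also describes the metrics induced on the branched minimal surfaces along an orbit. It has the following consequences.

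\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item \emph{(Failure outside a disc.)} For every nonempty open set $U\subset X$ there is a stable $\SL(n,\C)$ Higgs bundle, for some $n$, such that $e_{(E,\Phi)}<e_{(E_o,\Phi_o)}$ at every point of $X\setminus U$. In particular $e_1<e_t$ on $X\setminus U$ for all small $t$.
\item \emph{(No other monotone functional.)} Let $\mathcal F:\cN\setminus\{0\}\to\mathbb R$ be continuous in the uniform norm and positively homogeneous of degree $d$. If $\mathcal F(e_t)$ is nondecreasing in $t$ for all stable $\SL(n,\C)$ Higgs bundles with $\Phi\neq0$, of all ranks, then $\mathcal F(f)$ is a constant multiple of $(\int_Xf\omega)^d$.
\item \emph{(Generic Higgs bundles.)} Given a path as in Theorem~\textup{\ref{thm:main}(i)} and $\varepsilon>0$, there are $c$ and $T$ with the following property. In every sufficiently large rank, \eqref{eq:main} holds for $1\le t\le T$ on a nonempty open set of stable $\SL(n,\C)$ Higgs bundles with smooth spectral curve and stable underlying bundle.
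\end{enumerate}
\end{corollary}

By Hitchin's monotonicity, the set $U$ in (i) cannot be empty. Part (ii) excludes, for instance, the maximum of $e_t$, its minimum, its $L^q$ norms for $q>1$, and its integral against any nonconstant continuous weight.

The analytic input is an approximation result for fixed points of the flow. A \emph{chain of type $(m,N)$}, defined in Section~\ref{subsec:chains}, is a stable system of Hodge bundles whose $N+2m+1$ summands are line bundles.

\begin{proposition}[Approximation by chains]\label{prop:chains}
Let $f\in\cN$ be positive with $\int_Xf\omega=1$, and let $\varepsilon>0$. For all sufficiently large $m$, and all $N$ sufficiently large in terms of $m$, there is a chain $\cC$ of type $(m,N)$ with
\[
 \Bigl\|\frac{e_{\cC}}{mN}-f\Bigr\|_{C^0(X)}<\varepsilon .
\]
\end{proposition}

The zeros of the arrows of $\cC$ are distributed according to the curvature of $f\omega$. The arithmetic--geometric mean inequality bounds $e_\cC$ from below, and a variational argument shows that the bound is asymptotically exact. To build an orbit we join chains of different lengths in parallel, so that the flow visits them in order of length. We then superpose many such orbits, which pass from one chain to the next at different times, and perturb the result to a stable Higgs bundle.

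The competition between a short and a long route is modelled on Hu's example \cite[Section~5]{Hu}. The singular flat metrics that we use as building blocks arise in the large-scale asymptotics of cyclic Higgs bundles \cite{CollierLi}. Miyatake \cite{Miyatake1,Miyatake2} has studied Toda systems with general subharmonic weights as limits of those defined by holomorphic data.

The rank in Theorem~\ref{thm:main} is large. In a fixed rank, large genus can play a similar role.

\begin{theorem}\label{thm:rankthree}
For every $\varepsilon>0$ there is $b>0$ such that, for all large odd $g$, the curve $X_g:\ w^2=z^{2g+2}-1$ contains a compact set $\Omega$ with $\int_\Omega\omega\ge1-\varepsilon$ and with the following property. For every $n\ge3$ there are a stable $\SL(n,\C)$ Higgs bundle on $X_g$ and $T>1$ such that
\[
 e_T<\exp(-bg)\,e_1\qquad\text{on }\Omega .
\]
\end{theorem}

We give no estimate for the rank in Theorem~\ref{thm:main}. The constant $T$ cannot be prescribed (Remark~\ref{rem:speed}), and we do not characterize the limits for fixed $T$. Our methods do not decide the Dai--Li conjecture on the Hitchin section.

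Section~\ref{sec:conventions} collects the general properties of energy densities, and Section~\ref{sec:chains} proves Proposition~\ref{prop:chains}. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:rankthree} in Section~\ref{sec:rankthree}.

\section{Conventions and the energy density}\label{sec:conventions}

Put $\chi:=2g-2$ and $dd^c:=\frac{i}{2\pi}\partial\bar\partial$, and define $\Delta$ by $dd^cu=(\Delta u)\omega$. Then $dd^c\log\lambda=\chi\omega$, so a positive continuous function $f$ lies in $\cN$ exactly when $dd^c\log f+\chi\omega\ge0$. We write $K$ for the canonical bundle, $\bar u:=\int_Xu\,\omega$ for the mean of a real function, and $\|\cdot\|$ for the uniform norm.

All Higgs bundles have degree zero, and Hitchin's equation is $F_h+[\Phi,\Phi^{\star_h}]=0$. The energy density of a semistable Higgs bundle means that of its polystable representative. It is additive under direct sums and unchanged by twisting with a line bundle of degree zero.

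\begin{lemma}\label{lem:cone}\leavevmode
\begin{enumerate}
\item The set $\cN$ is a closed convex cone in $C^0(X)$. It contains the positive constants and all energy densities.
\item There is a constant $C_X$ such that $\|v\|\le C_X\bar v$ for all $v\in\cN$.
\item For $f\in C^0(X)$ and $\varepsilon>0$ there is $\delta>0$ such that every $v\in\cN$ with $\int_X|v-f|\omega<\delta$ satisfies $v<f+\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sums of functions with subharmonic logarithm have subharmonic logarithm, so $\cN$ is a convex cone. If $v_j\in\cN$ converge uniformly to $v$, then $\log(v_j+\delta)\to\log(v+\delta)$ uniformly for each $\delta>0$. Thus $v+\delta\in\cN$, and letting $\delta\downarrow0$ gives $v\in\cN$. If $\Phi=A\,dz$, then $e\lambda=|A|^2$, and the Bochner formula gives $\partial_z\partial_{\bar z}\log|A|^2\ge|[A,A^{\star_h}]|^2/|A|^2$ where $A\ne0$; see \cite[Section~2]{Simpson1990}. This proves (i).

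For $v\in\cN$ the function $v\lambda$ is subharmonic. The mean value inequality on coordinate discs of a fixed radius gives (ii). On discs of radius $r$ it gives $v\le f+o_r(1)+Cr^{-2}\int_X|v-f|\omega$, where $o_r(1)\to0$ uniformly as $r\to0$ and is independent of $v$. This gives (iii).
\end{proof}

Let $\cM_n$ be the moduli space of semistable Higgs bundles of rank $n$ and degree zero. We use the following facts from \cite{Nitsure,Simpson1994}. Semistability is an open condition in families. A family of semistable Higgs bundles induces a continuous map to $\cM_n$. The Hitchin map is proper. Finally, $\cM_n$ is irreducible \cite[Theorem~11.1]{Simpson1994}.

\begin{lemma}[Continuity]\label{lem:continuity}
The energy density is a continuous map $\cM_n\to C^0(X)$.
\end{lemma}

\begin{proof}
This is contained in the compactness theory of \cite[Section~7]{Simpson1994}. Along a convergent sequence in $\cM_n$ the characteristic polynomials are bounded. Hence the Higgs fields and the curvatures of the harmonic metrics are uniformly bounded. By Uhlenbeck compactness and elliptic regularity, every subsequence has a further subsequence that converges smoothly, modulo unitary gauge, to a harmonic bundle. This harmonic bundle represents the limit point, and the energy densities converge uniformly to its energy density.
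\end{proof}

We record Hitchin's monotonicity in a quantitative form.

\begin{proposition}\label{prop:speed}
For a stable Higgs bundle and $0<t<t'$,
\begin{equation}\label{eq:speed}
 \int_X\bigl(\sqrt{e_{t'}}-\sqrt{e_t}\bigr)^2\omega
 \le\frac12\log\frac{t'}{t}\cdot(\cE_{t'}-\cE_t).
\end{equation}
In particular, $\cE_t$ is nondecreasing for every semistable Higgs bundle.
\end{proposition}

\begin{proof}
With a fixed determinant metric, the harmonic metric $h_t$ is smooth in $s=\log t$. Put $\Gamma=h_t^{-1}\partial_sh_t$, $t\Phi=A\,dz$ and $B=A+\frac12[\Gamma,A]$. Then $\partial_s|A|^2=2\operatorname{Re}\langle B,A\rangle$. Differentiating Hitchin's equation, as in \cite[Section~3]{Hu}, gives
\[
 D''D'\Gamma=2[A,A^\star]+[A,[A^\star,\Gamma]].
\]
The pairing of the right side with $\Gamma$ is $2\langle[\Gamma,A],A\rangle+|[\Gamma,A]|^2=4\operatorname{Re}\langle B-A,B\rangle$. Integrating by parts against $\frac{i}{2\pi}dz\wedge d\bar z$, we get
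\[
 \int_X|B|^2\le\int_X\operatorname{Re}\langle B,A\rangle=\tfrac12\partial_s\cE_t .
\]
Since $\bigl|\partial_s|A|\bigr|\le|B|$, the Cauchy--Schwarz inequality in $s$ gives \eqref{eq:speed}. The last assertion follows by summing over stable factors.
\end{proof}

\begin{remark}\label{rem:speed}
Suppose that $f_0\ne f_1$ and $\bar f_0=\bar f_1$ in Theorem~\ref{thm:main}. Multiplying \eqref{eq:speed} by $c$ and taking $t=1$, $t'=T$ shows that $\log T$ is at least a positive constant times $1/\varepsilon$ when $\varepsilon$ is small.
\end{remark}

\section{Flat densities, chains, and the approximation estimate}\label{sec:chains}

\subsection{Flat densities}

Let $G(x,y)$ be the Green function, with $dd^c_xG=\delta_y-\omega$ and mean zero in $x$. It is bounded above, and $e^G$ is continuous on $X\times X$. For an effective divisor $D=\sum y_i$ put $G_D:=\sum G(\cdot,y_i)$. If $\deg D=p\chi$ with $p$ a positive integer, define
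\[
 \beta_D:=\frac{e^{G_D/p}}{\int_Xe^{G_D/p}\omega}\in\cN .
\]
The metric $\beta_D\omega$ has area one and is flat away from $D$.

\begin{lemma}\label{lem:flat}
Let $f\in\cN$ be positive with $\bar f=1$, and let $\delta>0$. There are integers $p,J$ and effective divisors $D^1,\dots,D^J$ of degree $p\chi$ with $\|f-J^{-1}\sum_j\beta_{D^j}\|<\delta$.
\end{lemma}

\begin{proof}
The current $\mu=\omega+\chi^{-1}dd^c\log f$ is a probability measure, and $\log f=\chi\int G(\cdot,y)\,d\mu(y)+\mathrm{const}$. Consider the continuous functions
\[
 f^{(p)}(x):=\Bigl(\int_Xe^{G(x,y)/p}\,d\mu(y)\Bigr)^{p\chi}
 =\int_{X^{p\chi}}e^{G_D(x)/p}\,d\mu^{\otimes p\chi}(D).
\]
Power means decrease to the geometric mean, so $f^{(p)}$ decreases pointwise to a positive multiple of $f$. By Dini's theorem the convergence is uniform. After division by its mean, $f^{(p)}$ is the integral of $\beta_D$ against a probability measure on $X^{p\chi}$. The map $D\mapsto\beta_D$ is continuous into $C^0(X)$, so it remains to approximate this measure weakly by an average of point masses.
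\end{proof}

\subsection{Chains}\label{subsec:chains}

Fix a point $x_0\in X$ and a nonzero holomorphic $1$-form $\alpha$ vanishing at $x_0$. Let $m\ge3$ and $N\ge2$. A \textbf{chain of type $(m,N)$} is a Higgs bundle
\[
 \cC=\Bigl(\bigoplus_{k=-m}^{N+m}L_k,\ \sum_{k=-m+1}^{N+m}\varphi_k\Bigr),
 \qquad 0\ne\varphi_k:L_{k-1}\to L_k\otimes K,
\]
where the line bundles and arrows satisfy:
\begin{enumerate}
\item $L_k=\cO(x_0)$ for $k<0$, and $L_k=\cO(-x_0)$ for $k>N$;
\item $\deg L_k=0$ for $0\le k\le N$, and $L_0=L_N=\cO$;
\item $\varphi_k=\alpha$ for $k\le0$ and for $k>N$.
\end{enumerate}
We call $\varphi_1,\dots,\varphi_N$ the \textbf{body} of the chain. Let $D_k$ be the zero divisor of $\varphi_k$, which has degree at most $\chi$. Any effective divisors $D_1,\dots,D_N$ of degree $\chi$ with $\sum D_k\sim NK$ define a body: take $L_k=\cO(D_1+\dots+D_k)\otimes K^{-k}$.

Put $m_k:=\sum_{i<k}\deg L_i$. Then $1\le m_k\le m$ for every arrow, $m_k=m$ on the body, and $m_{-m}=m_{N+m+1}=0$.

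\begin{lemma}\label{lem:stability}
Let $R\ge1$, and give $\bigoplus_kL_k\otimes\C^R$ the Higgs field formed by generically invertible maps $\Phi_k:L_{k-1}\otimes\C^R\to L_k\otimes\C^R\otimes K$. If this Higgs bundle is not stable, there are nonzero proper subspaces $U_k\subset\C^R$, all of the same dimension, with $\Phi_k(L_{k-1}\otimes U_{k-1})\subset L_k\otimes U_k\otimes K$. In particular, every chain is stable.
\end{lemma}

\begin{proof}
Let $F$ be a nonzero proper invariant subbundle with $\deg F\ge0$. Take its associated graded for the filtration by the subbundles $\bigoplus_{i\ge k}L_i\otimes\C^R$. This is an invariant subsheaf $\bigoplus F_k$, with $F_k\subset L_k\otimes\C^R$, of the same rank and degree as $F$. The ranks $r_k$ of the $F_k$ are nondecreasing in $k$. Also $\deg F_k\le r_k\deg L_k$, with equality only if $F_k=L_k\otimes U_k$ for a subspace $U_k$. Summation by parts gives
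\[
 0\le\deg F\le\sum_kr_k\deg L_k=-\sum_km_k(r_k-r_{k-1})\le0 .
\]
So equality holds throughout, and the $r_k$ are all equal.
\end{proof}

A chain is a system of Hodge bundles, so its harmonic metric is diagonal \cite[Section~4]{Simpson1992}. Choose reference metrics $h_k^0$ on $L_k$ with Chern form $(\deg L_k)\omega$. By the Poincar\'e--Lelong formula we can scale them so that $\frac{i}{2\pi}\varphi_k\wedge\varphi_k^\star=e^{G_{D_k}}\omega$. Write the harmonic metric as $\bigoplus h_k^0e^{u_k}$, and put
\[
 w_k:=u_k-u_{k-1},\qquad \gamma_k:=e^{G_{D_k}+w_k},
\]
with $\gamma_{-m}=\gamma_{N+m+1}=0$. Then $e_\cC=\sum\gamma_k$, and Hitchin's equation is the Toda system
\begin{equation}\label{eq:toda}
 \Delta u_k=\deg L_k+\gamma_k-\gamma_{k+1}.
\end{equation}
Integrating it gives
\begin{equation}\label{eq:flux}
 \bar\gamma_k=m_k,\qquad \cE(\cC)=mN+m(m+1).
\end{equation}
Since $\deg L_k=m_{k+1}-m_k$, the system \eqref{eq:toda} is the Euler--Lagrange equation of the convex functional
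\[
 I(u):=\frac12\sum_k\int_Xdu_k\wedge d^cu_k+\sum_k\int_X\bigl(e^{G_{D_k}+w_k}-m_kw_k\bigr)\omega ,
\]
which is Donaldson's functional restricted to diagonal metrics. Thus the solution minimizes $I$ among all tuples of Lipschitz functions.

\subsection{The approximation estimate}

\begin{proof}[Proof of Proposition~\ref{prop:chains}]
Fix $\delta\in(0,1)$, and choose $p$, $J$ and $D^1,\dots,D^J$ by Lemma~\ref{lem:flat}. Put $\psi_j:=G_{D^j}/p$ and $Z_j:=\int_Xe^{\psi_j}\omega$. Split each $D^j$ into $p$ effective divisors of degree $\chi$.

For large $N$ write $N=J\ell p+r$ with $1\le r\le Jp$. Divide $\{1,\dots,J\ell p\}$ into consecutive segments $S_1,\dots,S_J$ of length $\ell p$. For $k\in S_j$, let $D_k$ run periodically through the $p$ pieces of $D^j$. Choose the remaining $r$ divisors so that $\sum_{k=1}^N D_k\sim NK$. This is possible because $\chi\ge g$, so every line bundle of degree $\chi$ has a nonzero section. Let $\cC$ be the resulting chain of type $(m,N)$, and let $u$ solve \eqref{eq:toda}. Define
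\[
 \xi_j:=\frac1{\ell p}\sum_{k\in S_j}\bar w_k-\log m+\log Z_j .
\]

\emph{Step 1: a lower bound for $\sum\xi_j$.}
Let $\widehat G:=\max(G,-\Lambda)$, and define $\widehat G_D$, $\widehat\psi_j$ and $\widehat Z_j$ using $\widehat G$ in place of $G$. Fix $\Lambda$ so large that $\sum_j\log(\widehat Z_j/Z_j)<\delta$. Put $C_0:=\chi\sup G$. Define a Lipschitz competitor $u^*$ by $u^*_{-m}=0$ and
\[
 w_k^*:=u_k^*-u_{k-1}^*=
 \begin{cases}
 \log m-\log\widehat Z_j+\widehat\psi_j-\widehat G_{D_k},&k\in S_j,\\
 \log m_k-C_0,&k\notin\bigcup_jS_j .
 \end{cases}
\]
Since $G\le\widehat G$ and $G_{D_k}\le C_0$, we have $\int_Xe^{G_{D_k}+w_k^*}\omega\le m_k$ for all $k$.

The sum of $\widehat\psi_j-\widehat G_{D_k}$ over a period is zero. Hence, modulo constants, the $u_k^*$ range over a finite set of functions independent of $m$ and $N$, and $u_k^*$ is constant for $k\notin\bigcup S_j$. It follows that
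\[
 I(u^*)\le C_1N+\sum_km_k(1-\bar w_k^*),
\]
with $C_1$ independent of $m$ and $N$. On the other hand, $I(u)\ge\sum_km_k(1-\bar w_k)$ by \eqref{eq:flux}. From $I(u)\le I(u^*)$ we obtain
\begin{equation}\label{eq:comparison}
 \sum_km_k(\bar w_k-\bar w_k^*)\ge-C_1N .
\end{equation}

Jensen's inequality gives $\bar w_k=\int_X\log\gamma_k\,\omega\le\log m_k$. So each of the at most $2m+Jp$ arrows outside the segments contributes at most $C_0m$ to \eqref{eq:comparison}. The average of $\bar w_k^*$ over $S_j$ is $\log m-\log\widehat Z_j$. Dividing \eqref{eq:comparison} by $m\ell p$ therefore gives
\[
 \sum_j\xi_j\ge-\delta-\frac{C_1N}{m\ell p}-\frac{C_0(2m+Jp)}{\ell p}.
\]
Fix any $m>C_1J/\delta$. As $N\to\infty$ we have $N/(\ell p)\to J$, so
\begin{equation}\label{eq:sumxi}
 \liminf_{N\to\infty}\sum_j\xi_j\ge-2\delta .
\end{equation}

\emph{Step 2: a pointwise lower bound.}
From now on, $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$ with $m$ fixed, and are uniform on $X$. By Lemma~\ref{lem:cone}(ii) and \eqref{eq:flux}, we have $\gamma_k\le e_\cC=O(N)$. Since $\bar\gamma_k\le m$, this gives $\|\gamma_k\|_{L^2}=O(\sqrt N)$. The functions $G(x,\cdot)$ are bounded in $L^2$, so \eqref{eq:toda} implies
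\begin{equation}\label{eq:osc}
 \|u_k-\bar u_k\|=O(\sqrt N),
\end{equation}
uniformly in $k$.

Write $S_j=\{k_0+1,\dots,k_1\}$. The product of the $\gamma_k$ over $S_j$ telescopes. The arithmetic--geometric mean inequality and \eqref{eq:osc} thus give
\begin{equation}\label{eq:amgm}
 \frac1{\ell p}\sum_{k\in S_j}\gamma_k
 \ge\exp\Bigl(\psi_j+\frac{u_{k_1}-u_{k_0}}{\ell p}\Bigr)
 =(1+o(1))\,m\,e^{\xi_j}\beta_{D^j}.
\end{equation}
The left side has mean $m$, so $\limsup\xi_j\le0$ for every $j$. Together with \eqref{eq:sumxi}, this gives $\liminf\xi_j\ge-2\delta$ for every $j$. Summing \eqref{eq:amgm} over $j$, we find that $v:=e_\cC/(mN)$ satisfies
\[
 v\ge\bigl(e^{-2\delta}-o(1)\bigr)\frac1J\sum_j\beta_{D^j}\ge f-C_f\delta
\]
for large $N$, where $C_f$ depends only on $\|f\|$.

\emph{Step 3: the upper bound.}
By \eqref{eq:flux}, $\bar v\to1=\bar f$. The lower bound just proved then gives $\int_X|v-f|\omega\le3C_f\delta$ for large $N$. Since $v\in\cN$, Lemma~\ref{lem:cone}(iii) gives $v<f+\varepsilon$, provided $\delta$ was chosen small enough in terms of $f$ and $\varepsilon$. Taking also $C_f\delta<\varepsilon$ completes the proof.
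\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The implication (ii)$\Rightarrow$(i) follows from Lemma~\ref{lem:cone}(i) and Proposition~\ref{prop:speed}. We prove the converse in three steps.

\subsection{Chains in parallel}\label{subsec:parallel}

Let $\cC_0,\dots,\cC_M$ be chains of types $(m,N_0),\dots,(m,N_M)$, with $N_0<\dots<N_M$. They all begin with the same line bundles $L_{-m},\dots,L_0$ and end with the same line bundles $L_{N_i},\dots,L_{N_i+m}$. Let $V$ be the direct sum of one copy of these common line bundles and of the interior line bundles of all $M+1$ bodies.

Let $\Theta$ be the sum of the common arrows, and let $\Theta_i$ be the sum of the $N_i$ arrows in the $i$th body. For $a\in[0,\infty)^{M+1}$ define the Higgs field
\[
 \Psi(a):=\Theta+\sum_{i=0}^Ma_i\Theta_i
\]
on $V$. It is nilpotent, because the arrows form no oriented cycle. If $a=\mathbf 1_i$ is the $i$th coordinate vector, then $(V,\Psi(a))$ is the direct sum of $\cC_i$ and line bundles of degree zero with zero Higgs field. So it is polystable, with energy density $e_{\cC_i}$.

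For all $t,\kappa>0$ we have the scaling identity
\begin{equation}\label{eq:scaling}
 (V,t\Psi(a))\simeq(V,\Psi(a')),\qquad (a_i')^{N_i}=\kappa\,(ta_i)^{N_i}.
\end{equation}
To see this, conjugate by an automorphism that is scalar on each line bundle. Choose the ratio of the scalars to be $t^{-1}$ across each common arrow and $\kappa^{1/N_i}$ across each arrow of the $i$th body. These choices are consistent, since the total ratio across every body is $\kappa$.

\begin{lemma}\label{lem:parallel}\leavevmode
\begin{enumerate}
\item For $a\ne0$, the Higgs bundle $(V,\Psi(a))$ is semistable, with total energy at most $\cE(\cC_M)$.
\item Let $-\infty=\sigma_0<\sigma_1<\dots<\sigma_M<\sigma_{M+1}=\infty$, and let $\eta,\varepsilon'>0$. For every sufficiently large $T$ there is $a\in(0,\infty)^{M+1}$ such that, for $0\le i\le M$ and real $\sigma$,
\[
 \bigl\|e_{(V,T^\sigma\Psi(a))}-e_{\cC_i}\bigr\|<\varepsilon'
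 \qquad\text{whenever }\sigma_i+\eta\le\sigma\le\sigma_{i+1}-\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $i$ be the largest index with $a_i>0$, and take $\kappa=(ta_i)^{-N_i}$ in \eqref{eq:scaling}. Then $a'\to\mathbf 1_i$ as $t\to\infty$. Semistability is open and is invariant under scaling, so $(V,\Psi(a))$ is semistable. By Proposition~\ref{prop:speed} and Lemma~\ref{lem:continuity}, its total energy is at most $\cE(\cC_i)\le\cE(\cC_M)$.

(ii) Put $\theta_0=0$ and $\theta_i=\theta_{i-1}+(N_i-N_{i-1})\sigma_i$, and define $a$ by $a_i^{N_i}=T^{-\theta_i}$. The numbers $y_i:=(T^\sigma a_i)^{N_i}$ satisfy
\[
 y_i/y_{i-1}=T^{(N_i-N_{i-1})(\sigma-\sigma_i)}.
\]
If $\sigma_i+\eta\le\sigma\le\sigma_{i+1}-\eta$, then $y_j/y_i\le T^{-\eta}$ for every $j\ne i$. Take $\kappa=1/y_i$ in \eqref{eq:scaling}. Then $a'\to\mathbf 1_i$ as $T\to\infty$, uniformly in such $\sigma$, and Lemma~\ref{lem:continuity} applies.
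\end{proof}

\subsection{A semistable orbit following the path}

Assume (i) of Theorem~\ref{thm:main}, and fix $\varepsilon>0$. Adding a small positive multiple of $1+\tau$ to $f_\tau$, we may assume that each $f_\tau$ is positive and that $\bar f_\tau$ is strictly increasing. Choose $M$ so that $\|f_\tau-f_{\tau'}\|<\varepsilon$ whenever $|\tau-\tau'|\le1/M$, and put $\rho_i:=\bar f_{i/M}$.

Apply Proposition~\ref{prop:chains} to the functions $f_{i/M}/\rho_i$. Use one large value of $m$ for all $i$, and use the lengths $N_i:=\lfloor\rho_iN\rfloor$ with $N$ large. We obtain chains $\cC_i$ with $N_0<\dots<N_M$ and
\[
 \Bigl\|\frac{e_{\cC_i}}{mN}-f_{i/M}\Bigr\|<\varepsilon,
 \qquad \frac{\cE(\cC_M)}{mN}\le\rho_M+1 .
\]
Put $C_2:=C_X(\rho_M+1)$. By Lemmas~\ref{lem:cone}(ii) and~\ref{lem:parallel}(i), all the functions $f_\tau$ and $e_{(V,t\Psi(a))}/(mN)$ with $a\ne0$ take values in $[0,C_2]$.

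We have no finer control while the orbit passes from one chain to the next. We therefore average over many orbits that make these passages at different times. Fix an integer $R>C_2/\varepsilon$, and put
\[
 \sigma_i^r:=\frac1M\Bigl(i-1+\frac r{R+1}\Bigr)
 \quad(1\le i\le M,\ 1\le r\le R),
 \qquad \eta:=\frac1{3M(R+1)}.
\]
The intervals $(\sigma_i^r-\eta,\sigma_i^r+\eta)$ are pairwise disjoint, and each lies in $(\frac{i-1}M,\frac iM)$. For one large $T$, let $a^r$ be given by Lemma~\ref{lem:parallel}(ii) for the sequence $(\sigma_i^r)_i$, with $\varepsilon'=mN\varepsilon$. Define
\[
 (E,\Phi):=\bigoplus_{r=1}^R(V,\Psi(a^r)),\qquad c:=\frac1{RmN}.
\]

Let $t=T^\sigma$, and consider the energy densities of the $R$ summands at time $t$, divided by $mN$. If $\frac{i-1}M\le\sigma\le\frac iM$, all but at most one of them lie within $2\varepsilon$ of $f_{(i-1)/M}$ or of $f_{i/M}$. They therefore lie within $3\varepsilon$ of $f_\sigma$. The exceptional one lies within $C_2$ of $f_\sigma$. If $\sigma\le0$, they all lie within $2\varepsilon$ of $f_0$, and if $\sigma\ge1$, within $2\varepsilon$ of $f_1$. Averaging gives
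\begin{equation}\label{eq:semistable}
 \bigl\|c\,e_{(E,t\Phi)}-f_{\tau_T(t)}\bigr\|<4\varepsilon
 \qquad\text{for all }t>0.
\end{equation}

\subsection{Passing to a stable Higgs bundle}

We have $E=V\otimes\C^R$ and
\[
 \Phi=\Theta\otimes\mathrm{Id}+\sum_i\Theta_i\otimes Y_i,
 \qquad Y_i:=\operatorname{diag}(a_i^1,\dots,a_i^R).
\]
Choose a holomorphic $1$-form $\alpha'$ linearly independent of $\alpha$. Choose $P,Q\in\operatorname{End}(\C^R)$ with no common nonzero proper invariant subspace. Since $m\ge3$, the first two arrows of $\Theta$ are maps $\cO(x_0)\to\cO(x_0)\otimes K$. In $\Theta\otimes\mathrm{Id}$, replace them by
\[
 \alpha\otimes\mathrm{Id}+\delta\,\alpha'\otimes P
 \qquad\text{and}\qquad
 \alpha\otimes\mathrm{Id}+\delta\,\alpha'\otimes Q .
\]
Call the result $\Theta^\delta$, and put $\Phi^\delta:=\Theta^\delta+\sum_i\Theta_i\otimes Y_i$. This Higgs field is still nilpotent.

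The automorphism used in \eqref{eq:scaling} conjugates $t\Phi^\delta$ to
\[
 \Phi^{\delta,t}:=\Theta^\delta+\sum_it^{\,1-N_*/N_i}\,\Theta_i\otimes Y_i,
 \qquad
 N_*:=\begin{cases}N_0,&t\le1,\\ N_M,&t\ge1.\end{cases}
\]
This family extends continuously to the compact interval $t\in[0,\infty]$. For $\delta=0$, all its members are semistable by Lemma~\ref{lem:parallel}(i). By compactness and Lemma~\ref{lem:continuity}, the same holds for small $\delta$, and the energy densities converge uniformly on $[0,\infty]\times X$ as $\delta\to0$. Fix $\delta\ne0$ so small that \eqref{eq:semistable} holds for $\Phi^\delta$ with $5\varepsilon$ in place of $4\varepsilon$.

The Higgs bundle $(E,\Phi^{\delta,\infty})$ is the direct sum of line bundles of degree zero with zero Higgs field and of one Higgs bundle $\cC'$ of the form in Lemma~\ref{lem:stability}. We claim that $\cC'$ is stable. Its arrows are generically invertible. Suppose there were subspaces $U_k$ as in that lemma. As $\alpha$ and $\alpha'$ are linearly independent, invariance under the first arrow gives $U_{-m}\subset U_{-m+1}$ and $PU_{-m}\subset U_{-m+1}$. So $U_{-m}=U_{-m+1}$, and this subspace is $P$-invariant. The second arrow shows in the same way that it is $Q$-invariant, a contradiction.

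Write the polystable representative of $(E,\Phi^\delta)$ as a sum of stable Higgs bundles $(E_j,\Phi_j)$. They are nilpotent. By properness of the Hitchin map, all the $[E_j,t\Phi_j]$ converge along some sequence $t\to\infty$. The direct sum of their polystable limits is $(E,\Phi^{\delta,\infty})$. Since $\cC'$ is stable, it occurs in exactly one of these limits, say for $j=1$, and the other limits have zero energy. Proposition~\ref{prop:speed} then forces $\Phi_j=0$ for $j\ne1$.

Thus the stable nilpotent Higgs bundle $(E_1,\Phi_1)$ has the same energy density as $(E,\Phi^\delta)$ at every time. Twisting by a line bundle of degree zero makes $\det E_1$ trivial. As $\varepsilon$ was arbitrary, Theorem~\ref{thm:main} follows.\qed

\subsection{Consequences}\label{subsec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) Choose a smooth function $u$ with $\bar u=0$ and $u\le-1$ on $X\setminus U$. For small $\kappa>0$, the path $f_\tau=1+\kappa\tau u$ lies in $\cN$ and has constant mean. Apply Theorem~\ref{thm:main} with $\varepsilon=\kappa/3$. By Lemma~\ref{lem:continuity}, on $X\setminus U$ we have
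\[
 c\,e_T<1-\tfrac23\kappa<1-\tfrac13\kappa\le c\,e_{(E_o,\Phi_o)}.
\]
The Higgs bundle $(E,T\Phi)$ has the required properties.

(ii) Let $f_0,f_1\in\cN$ have mean one, and apply Theorem~\ref{thm:main} to the segment joining them. Homogeneity and monotonicity give $\mathcal F(c\,e_1)\le\mathcal F(c\,e_T)$. Letting $\varepsilon\to0$ gives $\mathcal F(f_0)\le\mathcal F(f_1)$. By symmetry, $\mathcal F$ is constant on the elements of mean one.

(iii) Take $(E,\Phi)$, $c$ and $T$ from Theorem~\ref{thm:main}, and add copies of $(\cO,0)$ to reach rank $n$. Consider the points of $\cM_n$ whose trace-free part satisfies \eqref{eq:main} for $1\le t\le T$. They form a nonempty set, which is open by Lemma~\ref{lem:continuity}. The Higgs bundles with smooth spectral curve and stable underlying bundle form a nonempty Zariski open subset of the irreducible variety $\cM_n$, so they are dense. Choose a point in both sets, take its trace-free part, and twist to make the determinant trivial. All the required conditions hold at the resulting point, and they are open.
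\end{proof}

\section{Failure on most of the surface in every rank \texorpdfstring{$n\ge3$}{n >= 3}}\label{sec:rankthree}

We now prove Theorem~\ref{thm:rankthree}. Constants denoted by $C$ are independent of $g$.

\subsection{A Higgs bundle of rank three}

Let $g=2k+3$, let $\pi:X_g\to\mathbb P^1$ be the map $z$, and put $H:=\pi^*\cO(1)$. Then $K\simeq H^{2k+2}$, so we have sections
\[
 \varphi:=(z-1)^{2k+1}\in H^0(KH^{-1}),\qquad \nu:=z^k\in H^0(KH^{-2}).
\]
As a variant of the example in \cite[Section~5]{Hu}, consider
\[
 E=H\oplus\cO\oplus H^{-1},\qquad
 \Phi=\begin{pmatrix}0&0&0\\ \varphi&0&0\\ \nu&\varphi&0\end{pmatrix}.
\]
The Higgs field is generically a single Jordan block. Its only nonzero proper invariant subbundles are $H^{-1}$ and $\cO\oplus H^{-1}$, so $(E,\Phi)$ is stable.

Diagonal rescaling as in \eqref{eq:scaling} shows that the limit of $[E,t\Phi]$ is obtained by deleting $\varphi$ when $t\to0$, and by deleting $\nu$ when $t\to\infty$. Both limits are polystable. Let $\gamma_0$ be the energy density of the first. The second is self-dual, so its two arrows have the same density $\gamma$, and its energy density is $2\gamma$. Hitchin's equation and the Poincar\'e--Lelong formula give
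\begin{equation}\label{eq:limits}
\begin{aligned}
 dd^c\log\gamma_0&=[\operatorname{div}\nu]-\chi\omega+2\gamma_0\omega,\\
 dd^c\log\gamma&=[\operatorname{div}\varphi]-\chi\omega+\gamma\omega .
\end{aligned}
\end{equation}
In particular, both $\gamma_0$ and $\gamma$ have mean $2$.

By uniqueness of harmonic metrics, both densities are invariant under the hyperelliptic involution. Also, $\gamma_0$ is invariant under the rotations $(z,w)\mapsto(\zeta z,w)$ with $\zeta^{2g+2}=1$. Hence $\gamma\omega=\pi^*\mu$ and $\gamma_0\omega=\pi^*\mu_0$ for probability measures $\mu$ and $\mu_0$ on $\mathbb P^1$, and $\mu_0$ is invariant under these rotations.

\subsection{Comparison of the two limits}

Let $d\le1$ be the chordal distance on $\mathbb P^1$, and put $U_\mu:=\int\log d(\cdot,y)^2\,d\mu(y)$. Subtracting the equations \eqref{eq:limits} shows that, for some constant $\kappa_g>0$,
\begin{equation}\label{eq:ratio}
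 \frac\gamma{\gamma_0}=\kappa_g
 \Bigl(\frac{|z-1|^2}{|z|}\Bigr)^{2k}\frac{|z-1|^2}{1+|z|^2}\,
 e^{U_\mu-2U_{\mu_0}} .
\end{equation}
Indeed, the logarithms of both sides have $dd^c$ equal to $(2k+1)\delta_1-k\delta_0-k\delta_\infty+\mu-2\mu_0$ on $\mathbb P^1$.

\begin{lemma}\label{lem:potential}
The potentials $U_\mu$ and $U_{\mu_0}$ take values in $[-C\log g,0]$.
\end{lemma}

\begin{proof}
There is a radius $r_0\ge1/(Cg)$ such that the discs of radius $r_0$ about the branch points are disjoint. In any coordinate on $X_g$, the density of $\gamma\omega$ is subharmonic, and the total mass of $\gamma\omega$ is $2$. Apply the mean value inequality in the coordinate $\sqrt{z-z_0}$ near a branch point $z_0$, and in the coordinate $z$ or $1/z$ elsewhere. The spherical density of $\mu$ is then at most $C/(r_0|z-z_0|)$ within distance $r_0/2$ of $z_0$, and at most $C/r_0^2$ outside these smaller discs.

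It follows that $\mu(B_r(x))\le\min(1,Cgr)$ for every disc $B_r(x)$. Therefore
\[
 0\le-U_\mu(x)=2\int_0^1\mu(B_r(x))\,\frac{dr}r\le C\log g .
\]
The same argument applies to $\mu_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rankthree}]
Fix $0<\theta<\pi/4$ with $4\theta/\pi<\varepsilon$, and take $\arg z\in[0,2\pi)$. By rotational symmetry, the sector $\{|\arg z-\pi|\le\theta\}$ has $\mu_0$-measure at least $\theta/(2\pi)$ for large $g$. On this sector,
\[
 \frac{|z-1|^2}{|z|}=|z|+\frac1{|z|}-2\cos(\arg z)\ge2+2\cos\theta,
 \qquad \frac{|z-1|^2}{1+|z|^2}\ge1 .
\]
The integral of \eqref{eq:ratio} against $\mu_0$ equals one. Lemma~\ref{lem:potential} therefore gives
\[
 \kappa_g\le\frac{2\pi}\theta\,g^C\,(2+2\cos\theta)^{-2k}.
\]

Let $\Omega\subset X_g$ be the compact set defined by
\[
 |\arg z-\pi|\ge2\theta,\qquad |z|+|z|^{-1}\le2+\cos\theta-\cos2\theta .
\]
On $\Omega$ we have $\gamma_0>0$ and $|z-1|^2/|z|\le2+\cos\theta+\cos2\theta$. Hence \eqref{eq:ratio} gives
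\[
 \frac{2\gamma}{\gamma_0}\le\frac{8\pi}\theta\,g^C q^{2k}
 \quad\text{on }\Omega,
 \qquad q:=\frac{2+\cos\theta+\cos2\theta}{2+2\cos\theta}<1 .
\]
For $b:=-\frac12\log q$ and large $g$, it follows that $2\gamma<\exp(-bg)\gamma_0$ on $\Omega$.

We next estimate the area of the complement of $\Omega$. By rotational symmetry, the region $|\arg z-\pi|<2\theta$ has $\omega$-measure $2\theta/\pi+O(1/g)$. The rest of the complement lies over $\{|z|\le\rho\}\cup\{|z|\ge1/\rho\}$, for some $\rho<1$ depending only on $\theta$. The map $\pi$ is unramified over the discs $|z|<1$ and $|z|>1$. By the Schwarz lemma, this part has hyperbolic area bounded in terms of $\theta$, whereas $X_g$ has hyperbolic area $4\pi(g-1)$. Thus $\int_\Omega\omega\ge1-\varepsilon$ for large $g$.

By Lemma~\ref{lem:continuity}, $e_t$ converges uniformly to $\gamma_0$ as $t\to0$ and to $2\gamma$ as $t\to\infty$. So $e_{t_2}<\exp(-bg)e_{t_1}$ on $\Omega$ for some $t_1<t_2$. Replacing $\Phi$ by $t_1\Phi$ proves the theorem for $n=3$.

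For $n>3$, add $n-3$ copies of $(\cO,0)$. The strict inequality on the compact set $\Omega$ is an open condition in $\cM_n$. The perturbation in the proof of Corollary~\ref{cor:main}(iii) then yields a stable $\SL(n,\C)$ Higgs bundle satisfying it.
\end{proof}

\end{document}
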